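# On the optimality of adaptive resampling strategies for sequential Monte Carlo methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most sequential Monte Carlo algorithms resample when the effective sample size (ESS) falls below a threshold. We compare this rule with the best strategy that could be designed with full knowledge of the model, and prove a non-asymptotic oracle inequality for arbitrary state-space models. If some causal resampling strategy estimates the likelihood accurately with $n$ particles, then the ESS rule does so with order $n^2$ particles, up to a power of the mutual information between signal and data. No mixing, boundedness or Markov condition is used, and the number of time steps does not enter. The exponent 2 is optimal among all online rules for triggering multinomial resampling. The ESS is the only criterion of power type that attains it. Entropy criteria, the maximal weight and resampling at every step have no finite exponent. We also show that splitting and merging individual particles removes the square.

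## 1. Introduction

A sequential Monte Carlo (SMC) method carries a population of weighted particles through a sequence of distributions and resamples it from time to time. If resampling is too rare, the weights degenerate. If it is too frequent, the population loses its diversity. The usual compromise, due to Liu and Chen [14], is to resample when the ESS drops below a fixed fraction of the number of particles. The entropy of the weights and the maximal weight have been proposed for the same purpose [6, 7, 11, 16].

These algorithms are known to converge. Del Moral, Doucet and Jasra [7] coupled them with a reference algorithm that resamples at deterministic times, and deduced concentration estimates and central limit theorems; see also [3, 8]. Whiteley, Lee and Heine [19] obtained time-uniform convergence of the ESS rule under strong mixing. These results do not say whether a criterion selects good resampling times, or which criterion is best.

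We address both questions by comparing a rule with an oracle. The oracle knows the model, sees the particles and the data received so far, and may use any unbiased resampling scheme. Suppose that it succeeds with $n$ particles. We show that the ESS rule succeeds with $O(n^2(1+I)^4)$ particles, where $I$ is the information that the data carry about the signal. We also show that no rule for triggering multinomial resampling can lower the exponent of $n$. The exponent is the dominant feature in hard problems, where $n$ is exponential in the dimension and $I$ is polynomial. Independence of the number of steps matters when observations are frequent and weakly informative, which is the situation that motivates adaptive resampling.

The value 2 has a simple explanation. Suppose that a rule fires when one of its $N$ particles reaches $\Lambda$ times the average weight. Waiting for this event can cost a factor $\Lambda$. On the other hand, a model can make the rule fire $N/\Lambda$ times per unit of information, and each resampling adds noise. The two losses balance at $\Lambda=\sqrt N$, which is where the ESS reacts to a single heavy particle.

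Section 2 describes the algorithms and states the results. Section 3 introduces a size-biased particle system in which one particle is the true signal. Section 4 derives conditions that every accurate strategy must satisfy, and Section 5 turns them into oracle inequalities. Section 6 contains the lower bounds and a discussion of related work.

## 2. Resampling strategies and main results

### 2.1. Notation and conventions

We write $x_{s:t}=(x_s,\dots,x_t)$, $x\wedge y=\min(x,y)$ and $x_+=\max(x,0)$. The integral of $f$ against a measure $\eta$ is $\eta(f)$. All state and observation spaces are standard Borel. The letter $C$ denotes a finite constant that may change from line to line. It is universal, except that it may depend on the parameters $p$ and $c$ of a criterion. It never depends on the model, the horizon or the numbers of particles.

### 2.2. State-space models

Fix a horizon $T\ge1$ and $\sigma$-finite measures $\nu_t$ on the observation spaces. A *model* consists of Markov kernels $M_t(x_{1:t-1},y_{1:t};dx_t)$ and finite potentials $G_t(x_{1:t},y_{1:t})\ge0$ such that

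$$
\int \nu_t(dy_t)\,M_t(dx_t)\,G_t=1\qquad\text{for all }(x_{1:t-1},y_{1:t-1}).\tag{2.1}
$$

The signal $X=X_{1:T}$ and the data $Y=Y_{1:T}$ are generated by the transition laws $\nu_t(dy_t)M_t(dx_t)G_t$. For a bootstrap filter, $M_t$ is the signal transition and $G_t$ is the observation density. For a guided filter, $M_t$ is the proposal and $G_t$ is the incremental weight.

Given the data, the Feynman–Kac path measures are

$$
\gamma_t(dx_{1:t})=W_{0,t}\prod_{r\le t}M_r(dx_r),\qquad W_{s,t}=\prod_{s<r\le t}G_r .
$$

Thus $Z_t=\gamma_t(1)$ is the likelihood of $Y_{1:t}$, with $Z_0=1$, and $\eta_t=\gamma_t/Z_t$ is the posterior law of $X_{1:t}$. The *information* of the model is

$$
I=\mathbb E\log\frac{W_{0,T}(X)}{Z_T}\in[0,\infty].
$$

For a bootstrap filter this is the mutual information between $X$ and $Y$.

### 2.3. Sequential Monte Carlo methods

An SMC method starts from $N$ empty paths of weight $1/N$ and alternates two steps.

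*Mutation at time $t\le T$.* Every path is extended independently by a draw from $M_t$, and its weight is multiplied by $G_t$. This gives paths $\xi_t^i$ with weights $V_t^i$. We put

$$
Z_t^N=\sum_iV_t^i,\qquad w_t^i=V_t^i/Z_t^N,\qquad \eta^N_t=\sum_iw_t^i\delta_{\xi_t^i},\qquad z_t=Z_t^N/Z_t .
$$

*Selection at time $t<T$.* The population is replaced by finitely many copies of its members, with weights $\widehat V_t^j$. The total weight is unchanged, and the total weight of the copies of particle $i$ has conditional mean $V_t^i$. This step is causal. It may depend on the model, on $Y_{1:t}$, on the past of the particle system and on auxiliary randomness, but not on later data.

If the total weight vanishes, the method stops, $Z_T^N=0$, and $\eta_T^N$ is an arbitrary probability measure.

A *strategy* is a method in which each selection step either does nothing ($\chi_t=0$) or resamples ($\chi_t=1$), that is, returns $N$ copies of equal weight. We write $\mathsf A_n$ for a strategy with $n$ particles. It may be tailored to the model. The reference algorithms of [7] are examples.

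A resampling scheme is *independent* if the copies choose their parents independently given the past. Multinomial, residual and stratified resampling are independent schemes.

A *rule* is a strategy, defined for all models at once, that uses multinomial resampling and whose decision at time $t$ does not depend on $(M_s,G_s)_{s>t}$. A rule may inspect the particles and the past data as well as the weights.

We measure accuracy by

$$
\mathcal E=\tfrac12\,\mathbb E(\sqrt{z_T}-1)^2=1-\mathbb E\sqrt{z_T},\qquad 
\mathcal E^+=\mathcal E+\sup_f\mathbb E\,|\eta_T^N(f)-\eta_T(f)|^2 .
$$

The expectations are over both the data and the algorithm. The supremum is over all measurable functions of the whole path with oscillation at most one. Since $\mathbb Ez_T=1$, the error $\mathcal E$ tends to zero if and only if $Z_T^N/Z_T\to1$ in probability.

### 2.4. Some empirical criteria

For $1<p<\infty$ and $c>1$, the strategy $\mathsf P_{p,N}$ resamples at time $t$ if and only if

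$$
\frac1N\sum_{i=1}^N(Nw_t^i)^p\ge c .\tag{2.2}
$$

The case $p=2$ is the ESS rule: it resamples when $(\sum_i(w_t^i)^2)^{-1}\le N/c$. The strategy $\mathsf P_{\infty,N}$ resamples when $\max_iNw_t^i\ge c$. The two *entropy criteria*, with $c>0$, are

$$
\sum_iw_t^i\log(Nw_t^i)\ge c\qquad\text{and}\qquad-\frac1N\sum_i\log(Nw_t^i)\ge c .\tag{2.3}
$$

The first appears in [6]. The second is the entropy criterion of [7], written with normalized weights. Finally, $\mathsf{All}_N$ performs multinomial resampling at every step, and $\mathsf{None}_N$ never resamples.

### 2.5. Statement of the results

#### 2.5.1. An oracle inequality

**Theorem 2.1.** *Let $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$, and let $\mathsf P_{p,N}$ use an independent scheme. For every model, every $N$ and every strategy $\mathsf A_n$,*

$$
\mathcal E^+(\mathsf P_{p,N})\le C\Big\{\mathcal E(\mathsf A_n)+(1+I)\big(n^{p^*}/N\big)^{1/(2p^*)}\Big\}.\tag{2.4}
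$$

*In particular, the ESS rule satisfies*

$$
\mathcal E^+(\mathsf P_{2,N})\le C\Big\{\mathcal E(\mathsf A_n)+(1+I)\big(n^2/N\big)^{1/4}\Big\}.
$$

*If $\mathsf A_n=\mathsf{All}_n$ and $N\ge n^{p^*}$, the last term in (2.4) can be replaced by $(1+I)N^{-1/p^*}$.*

The oracle only has to estimate the likelihood, whereas the conclusion also covers every bounded path functional. Taking $\mathsf{None}_n$ as the oracle gives a convergence theorem whose only hypothesis is finite information.

**Corollary 2.2.** *For every model and $N\ge2$, $\ \mathcal E^+(\mathsf P_{2,N})\le C(1+I)/\log N$.*

For example, consider a bootstrap filter with observations $Y_t=h(X_t)\Delta+\sqrt\Delta\,\varepsilon_t$, where the $\varepsilon_t$ are independent standard Gaussian vectors, independent of the signal. Then $I\le\frac\Delta2\sum_t\mathbb E|h(X_t)|^2$. For any signal of bounded energy, the convergence is therefore uniform in the time step $\Delta$.

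#### 2.5.2. Optimality of the effective sample size

**Theorem 2.3.** *There is a universal constant $C$ with the following property. For every rule $\mathsf R$, every $\mu\in(0,1/4]$ and every $N\ge C\mu^{-2}$, there are a model with $I\le3\log N$ and a strategy $\mathsf A_n\in\{\mathsf{All}_n,\mathsf{None}_n\}$ such that*

$$
n\le C\mu^{-2}\sqrt N,\qquad \mathcal E(\mathsf R_N)\ge\mu/C,\qquad \mathcal E(\mathsf A_n)\le C\mu\,\mathcal E(\mathsf R_N).
$$

**Definition 2.4.** The *exponent* of a rule $\mathsf R$ is the infimum of the numbers $\alpha>0$ with the following property. There is a constant $C'$, and for each $\epsilon>0$ there is a constant $k$, such that

$$
\mathcal E(\mathsf R_N)\le C'\,\mathcal E(\mathsf A_n)+\epsilon
$$

for all models, all strategies $\mathsf A_n$ and all $N\ge k(1+I)^kn^\alpha$.

**Theorem 2.5.** *With multinomial resampling, the following hold for every value of the threshold.*

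1. *Every rule has exponent at least 2.*
2. *For $1<p<\infty$, the exponent of $\mathsf P_p$ is exactly $\max\{p,p/(p-1)\}$. Hence the ESS rule is optimal, and it is the only optimal rule of the form (2.2).*
3. *The two entropy criteria, $\mathsf P_\infty$, $\mathsf{All}$ and $\mathsf{None}$ have infinite exponent.*

#### 2.5.3. Splitting and merging

One can do better by acting on individual particles. For $\kappa\ge2$, let $\mathsf{SM}_{N,\kappa}$ be the method with the following selection step, a version of the split and merge step of [10].

- Each particle with $w_t^i>2/N$ is split into $\lceil Nw_t^i\rceil$ copies that share its weight equally.
- Particles with $w_t^i<1/(\kappa N)$ are called *light*. They are collected into groups in index order, a group being closed when its normalized weight reaches $1/(\kappa N)$. Each group is replaced by one member, drawn proportionally to weight, which receives the weight of the group. A group of weight zero is discarded.

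The population never exceeds $\kappa N+1$.

**Theorem 2.6.** *For every model, every strategy $\mathsf A_n$ and every $N\ge n$,*

$$
\mathcal E^+(\mathsf{SM}_{N,\kappa})\le C\Big\{\mathcal E(\mathsf A_n)+\frac1N+\min\Big(\frac{1+I}{\kappa},\Big(\frac n\kappa\Big)^{1/3}\Big)\Big\}.
$$

At a fixed accuracy, a population of order $n\min(1+I,n)$ therefore matches every strategy with $n$ particles. The first alternative is linear in $n$. The second involves no characteristic of the model at all.

## 3. Description of the size-biased model

### 3.1. Information processes

Let $Q_t(x_{1:t})=\int W_{t,T}\prod_{r>t}M_r(dx_r)$ be the conditional likelihood of the future data, so that $Q_0=Z_T$ and $Q_T=1$. Along the true signal, define

$$
b_t=\log\frac{W_{0,t}}{Z_t},\qquad a_t=\log\frac{W_{0,t}Q_t}{Z_T},\qquad \bar b_t=\max_{0\le s\le t}b_s,\qquad L_t=e^{a_t-b_{t-1}} .
$$

These quantities are almost surely finite, $a_0=b_0=0$, and $I=\mathbb Eb_T$. Put $R_t=G_tQ_t/Q_{t-1}$, which equals $e^{a_t-a_{t-1}}$ along the signal. We use three facts.

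**(I1)** The process $e^{-b_t}$ is a supermartingale for $\sigma(X_{1:t},Y_{1:t})$. Indeed, the conditional mean of $Z_t/(Z_{t-1}G_t)$ is at most $\int\nu_t(dy_t)Z_t/Z_{t-1}=1$.

**(I2)** Given $Y$ and $X_{1:t-1}$, the law of $X_t$ is $R_t\,M_t(dx_t)$. This is Bayes' formula.

**(I3)** $\mathbb E[e^{b_t-a_t}\mid X_{1:t},Y_{1:t}]\le1$. Indeed, $e^{b_t-a_t}=Z_T/(Z_tQ_t)$, and the future data have conditional density $Q_t$.

The next lemma bounds the oscillations of such processes by their mean growth. It is proved in the Appendix.

**Lemma 3.1.** *Let $(\beta_t)_{0\le t\le T}$ be real valued, with $\beta_0=0$, and let $e^{-\beta_t}$ be a supermartingale. For $d>0$, let $U_d$ be the largest number of disjoint intervals $(s,t]$ with $\beta_t-\beta_s\ge d$. Let $D=\max_{s\le t}(\beta_s-\beta_t)$. Then*

$$
\mathbb EU_d\le\frac{\mathbb E\beta_T}{2\log\cosh(d/4)},
$$

*and, for $\kappa,y>0$,*

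$$
\mathbb P(e^D>\kappa)\le\min\Big\{\frac{C(1+\mathbb E\beta_T)}{\kappa},\ \mathbb P\big(\max_t\beta_t>y\big)+\frac{e(1+y)}{\kappa}\Big\}.
$$

### 3.2. A marked particle system

Fix an SMC method, and let $\mathbb P$ be the joint law of the data and the particles. Let $\mathcal G_t$ be generated by $Y_{1:t}$ and the history of the system up to the mutation at time $t$. For a strategy we include the decision $\chi_t$. Let $\mathcal F_t=\mathcal G_t\vee\sigma(Y)$. A hat denotes the same object just after selection, and has no effect at time 0. The *share* of a particle and the total share are

$$
\omega_t^i=V_t^iQ_t(\xi_t^i)/Z_T,\qquad m_t=\sum_i\omega_t^i .
$$

Define $\widetilde{\mathbb P}$ by weighting $\mathbb P$ with $z_T$ and marking one final particle $J_T$ with probabilities $w_T^i$. Let $J_t$ be its ancestor at time $t$, and call its path $X$. A star refers to the marked particle. This is the size-biasing construction of [15], and the extended target behind conditional SMC [1].

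Both steps of the method preserve the mean total share of the descendants of a particle. Hence, for non-negative $\mathcal F_t$-measurable variables $F_i$,

$$
\widetilde{\mathbb E}F_{J_t}=\mathbb E\sum_i\omega_t^iF_i ,\tag{3.1}
$$

and the same holds with hats. If the $F_i$ are $\mathcal G_t$-measurable, causality allows us to integrate out the future data, which gives

$$
\widetilde{\mathbb E}F_{J_t}=\mathbb E\Big[z_t\sum_iw_t^iF_i\Big].\tag{3.2}
$$

Thus $m_t$, $\widehat m_t$ and $z_t$ are the densities of $\widetilde{\mathbb P}$ with respect to $\mathbb P$ on $\mathcal F_t$, $\widehat{\mathcal F}_t$ and $\mathcal G_t$. Moreover, $\widetilde{\mathbb P}(J_t=i\mid\mathcal G_t)=w_t^i$.

There is also a sequential description. We have

$$
V_T^*=N^{-1}W_{0,T}(X)\prod_{t<T}\widehat V_t^*/V_t^* .
$$

The potentials combine with the kernels along the marked line to give the law of the model. Each ratio, summed over the copies of the marked particle, has conditional mean one. So $\widetilde{\mathbb P}$ is generated as follows.

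- Draw $(X,Y)$ from the model and mark one initial particle uniformly.
- At a mutation, extend the marked path by $X_t$ and the other paths independently by $M_t$.
- At a selection, draw the outcome together with a copy $j$ of the marked particle, using the original law weighted by $\widehat V_t^j/V_t^*$. Mark that copy.

For an independent scheme, given the position of the marked copy, the other copies choose their parents with their original laws. For $\mathsf{SM}$, the marked particle represents its group, and the other groups are treated as under $\mathbb P$.

The empirical counterpart of $b_t$ is $\beta_t=b_t-\log z_t$. If the marked particle is not affected by selection strictly between times $s$ and $t$, then $w_t^*=\widehat w_s^*e^{\beta_t-\beta_s}$. Furthermore,

$$
e^{-\beta_t}\text{ is a }\widetilde{\mathbb P}\text{-supermartingale for }\mathcal G_t\vee\sigma(J_t),\qquad \widetilde{\mathbb E}\beta_T\le I .\tag{3.3}
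$$

For the first claim, write $e^{\beta_{t-1}-\beta_t}=\sum_i\widehat w_{t-1}^iG_t(\xi_t^i)/G_t(X)$. The denominator cancels the factor $G_t$ in the law of $(X_t,Y_t)$, so the conditional mean is at most one by (2.1). The second claim holds because $\widetilde{\mathbb E}\log z_T$ is a relative entropy.

### 3.3. Two elementary estimates

Let $u$ be either of the martingales $(z_t)$ or $(\widehat m_0,m_1,\widehat m_1,\dots,m_T)$. Both end at $z_T$. Outside $[1/4,4]$ we have $u\le4(\sqrt u-1)^2$, and the function on the right is convex. Optional stopping at the exit time gives

$$
\widetilde{\mathbb P}(u\text{ leaves }[1/4,4])\le8\,\mathcal E .\tag{3.4}
$$

Note also that $\mathcal E=1-\widetilde{\mathbb E}z_T^{-1/2}$. For $\mathsf{None}_n$ we have $\widetilde{\mathbb E}[z_T\mid X,Y]\le1+e^{b_T}/n$. Jensen's inequality then yields

$$
\mathcal E(\mathsf{None}_n)\le\mathbb E\big[1\wedge e^{b_T}/n\big].\tag{3.5}
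$$

## 4. Analysis of an arbitrary strategy

Throughout this section, $\mathsf A_n$ is any strategy and $\delta=\mathcal E(\mathsf A_n)$.

### 4.1. Necessary conditions

Let $\phi(x)=e^{-x}-1+x$. Along the signal, define

$$
u_t=\frac{e^{a_t-\bar b_t}}{4n},\qquad \rho_t(u)=\frac1u\int M_t(dx_t)\,\phi\big(u(R_t-1)\big),\qquad \mathcal N_t=\sum_{r\le t}\rho_r(u_{r-1}).
$$

Since $\phi$ is convex and $\phi(0)=0$, the function $\rho_t$ is non-decreasing. Note that $\mathcal N_t$ is a function of $(X_{1:t-1},Y)$.

**Proposition 4.1.** *We have*

$$
\mathbb P\big(\max_tu_{t-1}R_t>4\big)\le16\,\delta,\qquad \mathbb E[1\wedge\mathcal N_T]\le C\delta .\tag{4.1}
$$

*If $\mathsf A_n$ uses multinomial resampling then, with the convention $\chi_0=1$,*

$$
\widetilde{\mathbb E}\Big[1\wedge\frac1n\sum_{t=1}^T\chi_{t-1}(L_t-32)_+\Big]\le C\delta .\tag{4.2}
$$

The left-hand sides of (4.1) involve only the model and $n$. This is what allows us to transfer them to another algorithm.

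*Proof.* Let $\Omega_0$ be the event that all the $z_t$, $m_t$ and $\widehat m_t$ lie in $[1/4,4]$. By (3.4), $\widetilde{\mathbb P}(\Omega_0^c)\le16\delta$. Let $s$ be the last resampling time not exceeding $t$, or $s=0$ if there is none. On $\Omega_0$,

$$
\widehat\omega_t^*=z_s\,e^{a_t-b_s}/n\ge u_t .\tag{4.3}
$$

Hence $u_{t-1}R_t\le\omega_t^*\le m_t\le4$ on $\Omega_0$. This proves the first claim.

If $\zeta_i$ are independent, integrable and non-negative, then

$$
\mathbb Ee^{-\sum_i\zeta_i}=e^{-\sum_i\mathbb E\zeta_i}\prod_i\big(1+\mathbb E\phi(\zeta_i-\mathbb E\zeta_i)\big)\ge e^{-\sum_i\mathbb E\zeta_i}\Big(1+\sum_i\mathbb E\phi(\zeta_i-\mathbb E\zeta_i)\Big).\tag{4.4}
$$

Moreover, $\phi(z-1)\le C(\sqrt z-1)^2$ for $z\ge0$, so that

$$
\mathbb Ee^{-m_T}-e^{-1}=e^{-1}\mathbb E\phi(z_T-1)\le C\delta .\tag{4.5}
$$

Apply (4.4) conditionally at every mutation, with $\zeta_i=\omega_t^i$. At selections, $\mathbb Ee^{-m}$ cannot decrease, by Jensen's inequality. Summing over time and using (3.1) and (4.5), we find

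$$
\widetilde{\mathbb E}\sum_te^{-\widehat m_{t-1}}\rho_t(\widehat\omega_{t-1}^*)\le C\delta .
$$

By (4.3), the sum is at least $e^{-4}\mathcal N_T$ on $\Omega_0$. The second claim follows.

For (4.2), treat a resampling and the following mutation as one step. When $\chi_{t-1}=1$, the $\omega_t^i$ are independent given $\mathcal F_{t-1}$, with mean $m_{t-1}/n$. The same argument gives

$$
\widetilde{\mathbb E}\sum_t\chi_{t-1}\,e^{-m_{t-1}}\,\frac{\phi(\omega_t^*-m_{t-1}/n)}{\omega_t^*}\le C\delta .
$$

At these times $\omega_t^*=z_{t-1}L_t/n$. On $\Omega_0$, if $L_t\ge32$, then $2m_{t-1}/n\le\omega_t^*\le4$. Since $\phi(x)\ge x^2/C$ on $[-4,4]$, the corresponding term is at least $L_t/(Cn)$. ∎

### 4.2. A telescoping estimate

The following lemma converts the bound on $\mathcal N_T$ into a bound on the total share that a lineage gives away when it is split.

**Lemma 4.2.** *Let $(\mathcal K_t)$ be a filtration, on any probability space carrying $(X,Y)$, such that $(X_{1:t},Y)$ is $\mathcal K_t$-measurable and $X_t$ has law $R_tM_t$ given $\mathcal K_{t-1}$. Let $\sigma\le T$ be a stopping time. Let $(\Pi_t)$ be adapted and non-decreasing, with $\Pi_0=1$ and $\Pi_t\ge e^{\bar b_t}/8$ for $t<\sigma$. Put*

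$$
\Sigma_k=\sum_{t=1}^ke^{a_t}\big(\Pi_{t-1}^{-1}-\Pi_t^{-1}\big)+e^{a_k}\Pi_k^{-1}.
$$

*Then $\mathbb E[1\wedge\Sigma_\sigma/x]\le C\delta+1/x$ for all $x\ge n$.*

*Proof.* With $v_t=e^{a_t}/\Pi_t$, summation by parts gives

$$
\Sigma_k=1+\sum_{t\le k}v_{t-1}(R_t-1).
$$

Let $\zeta$ be the first time $t$ at which $\mathcal N_t>1$ or $u_{t-1}R_t>4$, and let $\zeta=T+1$ if there is none. By (4.1), $\mathbb P(\zeta\le T)\le C\delta$.

The event $E_t=\{t\le\sigma\wedge\zeta,\ \mathcal N_t\le1\}$ belongs to $\mathcal K_{t-1}$, and

$$
\Sigma_{\sigma\wedge(\zeta-1)}=1+\sum_t1_{E_t}\,v_{t-1}(R_t-1)\,1_{\{u_{t-1}R_t\le4\}} .
$$

On $E_t$ we have $v_{t-1}\le32\,nu_{t-1}$. We also have $u_{t-1}\le4$, because $u_r\le u_{r-1}R_r$ and $u_0\le1/4$. In particular, the terms of the sum are bounded.

Write $u=u_{t-1}$. The function $R_t-1$ has zero $M_t$-mean and is positive on $\{uR_t>4\}$, so its integral over $\{uR_t\le4\}$ is non-positive. On $E_t$, the conditional mean of the $t$-th term is therefore

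$$
v_{t-1}\int_{\{uR_t\le4\}}R_t(R_t-1)\,dM_t\le v_{t-1}\int_{\{uR_t\le4\}}(R_t-1)^2\,dM_t\le Cn\,\rho_t(u).
$$

The last step uses $|u(R_t-1)|\le4$. Consequently,

$$
\mathbb E\,\Sigma_{\sigma\wedge(\zeta-1)}\le1+Cn\,\mathbb E[1\wedge\mathcal N_T]\le1+Cn\delta .
$$

Since $\Sigma_k\ge0$, the lemma follows. ∎

As a first application, an accurate strategy needs a number of particles at least proportional to the information actually received.

**Corollary 4.3.** *For all $y>0$, $\ \mathbb P(\bar b_T>y)\le C\delta+2\sqrt{n/y}$.*

*Proof.* We may assume $y\ge n$. By (I2), Lemma 4.2 applies with $\Pi_t=e^{\bar b_t}$ and $\sigma=T$. Put $H_t=e^{a_t-b_t}$ and $\tau_r=\min\{t:b_t>r\}$. At a time $t$ where $\bar b$ increases by $\Delta>0$, the corresponding term of $\Sigma_T$ is $H_t(e^\Delta-1)\ge H_t\Delta$. On $\{\bar b_T>y\}$, the Cauchy–Schwarz inequality thus gives

$$
y^2\le\Sigma_T\int_0^yH_{\tau_r}^{-1}1_{\{\tau_r\le T\}}\,dr .
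$$

By (I3), the integral has mean at most $y$. Hence $\mathbb P(\bar b_T>y)\le\mathbb P(\Sigma_T>x)+x/y$. Take $x=\sqrt{ny}$. ∎

## 5. Oracle inequalities

### 5.1. A key lemma

Consider either a strategy with an independent scheme or the method $\mathsf{SM}_{N,\kappa}$. In the latter case, let $\chi_t$ be the indicator that the marked particle is split at time $t$. Define

$$
\sigma=T\wedge\min\{t:z_t\notin[1/4,4]\},\qquad S=\sum_{1\le t<\sigma}\chi_t\omega_t^*+\omega_\sigma^* .
$$

**Lemma 5.1.** $\ \mathcal E^+\le C\,\widetilde{\mathbb E}[1\wedge S]$.

*Proof.* Write $s=\widetilde{\mathbb E}[1\wedge S]$ and $\mathcal H_t=\mathcal F_t\vee\sigma(X,J_t)$. Let $O_t=m_t-\omega_t^*$ be the share of the unmarked particles. We claim that $\widetilde{\mathbb E}O_1\le1$ and

$$
\widetilde{\mathbb E}[O_{t+1}\mid\mathcal H_t]\le O_t+\chi_t\omega_t^* .\tag{5.1}
$$

Mutation preserves the mean share of an unmarked particle. At a resampling, the unmarked copies have their original laws, so their mean total share is at most $m_t=O_t+\omega_t^*$. In $\mathsf{SM}$, splitting the marked particle adds at most $\omega_t^*$, merging it can only decrease $O_t$, and all other operations preserve the mean. This proves the claim.

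Let $\Gamma_t=\sum_{1\le r<t}\chi_r\omega_r^*$ and $\tau=\sigma\wedge\min\{t:\Gamma_{t+1}>1\}$. This is a stopping time for $(\mathcal H_t)$, and $\Gamma_\tau\le1\wedge S$. By (5.1), $\widetilde{\mathbb E}O_\tau\le1+s$. Since $\tau=\sigma$ on $\{S\le1\}$,

$$
\widetilde{\mathbb E}[m_\sigma;\,S\le1]\le1+2s .
$$

Using $x^{-1/2}\ge(3-x)/2$, we obtain

$$
\mathbb E\sqrt{m_\sigma}=\widetilde{\mathbb E}m_\sigma^{-1/2}\ge\tfrac32(1-s)-\tfrac12(1+2s)=1-\tfrac52s .
$$

Now $z_\sigma=\mathbb E[m_\sigma\mid\mathcal G_\sigma]$, so

$$
\mathbb E(\sqrt{z_\sigma}-1)^2\le\mathbb E(\sqrt{m_\sigma}-1)^2\le5s .\tag{5.2}
$$

Outside $[1/4,4]$, both $1$ and $\sqrt z$ are at most $4(\sqrt z-1)^2$. Hence $\mathbb P(\sigma<T)\le20s$ and

$$
\mathcal E\le1-\mathbb E\sqrt{z_\sigma}+\mathbb E[\sqrt{z_\sigma};\,\sigma<T]\le Cs .
$$

Finally, let $f$ be a path functional. After adding a constant we may assume $1\le f\le2$. Define new shares, with total $m_t^f$, by inserting $f$ in the integral defining $Q_t$ and replacing $Z_T$ by $\gamma_T(f)$. Each new share is at most twice the old one.

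Weight $\widetilde{\mathbb P}$ by $f(X)/\eta_T(f)\le2$. This does not alter the conditional law given $(X,Y)$, and the new measure has density $m_t^f$ on $\mathcal F_t$. The proof of (5.2) therefore gives $\mathbb E\big((m_\sigma^f)^{1/2}-1\big)^2\le20s$.

We have $|\eta_T^N(f)-\eta_T(f)|\le1$, and $\eta_T^N(f)/\eta_T(f)=m_T^f/m_T$ when $m_T>0$. It follows that

$$
|\eta_T^N(f)-\eta_T(f)|\le C\Big(\big|(m_T^f)^{1/2}-1\big|+\big|m_T^{1/2}-1\big|\Big).
$$

Use this bound on $\{\sigma=T\}$, and the bound $\mathbb P(\sigma<T)\le20s$ on the complement. ∎

### 5.2. Criteria of power type

**Proposition 5.2.** *For $1<p<\infty$, an independent scheme and every $\lambda\ge1$,*

$$
\mathcal E^+(\mathsf P_{p,N})\le C\,\mathbb E\Big[1\wedge N^{-1/p^*}\sum_t(L_t-\lambda)_+\Big]+C\lambda(1+I)N^{-1/p^*}.
$$

*Proof.* Define $\theta>1$ by $\theta^{p-1}=(1+c)/2$. Let $U=U_{\log\theta}$ be the count of Lemma 3.1 for the empirical process $\beta$. By (3.3), $\widetilde{\mathbb E}U\le CI$.

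We first bound the number $\mathcal R$ of resampling times. At such a time, (2.2) implies

$$
\sum_{i:\,Nw_t^i>\theta}w_t^i(Nw_t^i)^{p-1}\ge\frac{c-1}2 .
$$

Let $g_t$ be the total normalized weight of the particles in this sum. Each of them has weight at most $g_t$, so $g_t^pN^{p-1}\ge(c-1)/2$. By (3.2),

$$
\widetilde{\mathbb P}(\chi_t=1)\le CN^{1-1/p}\,\widetilde{\mathbb P}(\chi_t=1,\ Nw_t^*>\theta).
$$

Whenever $\chi_t=1$ and $Nw_t^*>\theta$, the process $\beta$ has gained at least $\log\theta$ since the previous resampling, or since time 0. There are at most $U$ such times. Summing over $t$ gives

$$
\widetilde{\mathbb E}\,\mathcal R\le CN^{1-1/p}I .\tag{5.3}
$$

Next, whether or not resampling occurs at time $t$, (2.2) ensures that

$$
N\widehat w_t^*\le(cN)^{1/p}.\tag{5.4}
$$

Let $\mathcal T$ consist of $\sigma$ and the resampling times before $\sigma$. Each $t\in\mathcal T$ with $N\widehat w_{t-1}^*>\theta$ again provides an interval on which $\beta$ gains $\log\theta$, and these intervals are disjoint. Therefore

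$$
\sum_{t\in\mathcal T}N\widehat w_{t-1}^*\le\theta(\mathcal R+1)+(cN)^{1/p}U .
$$

Since $1/p^*=\min\{1/p,1-1/p\}$, (5.3) yields

$$
\widetilde{\mathbb E}\sum_{t\in\mathcal T}\widehat w_{t-1}^*\le C(1+I)N^{-1/p^*}.\tag{5.5}
$$

Finally, $\omega_t^*=z_{t-1}\widehat w_{t-1}^*L_t$, and $z_{t-1}\le4$ for $t\le\sigma$. With (5.4), this gives

$$
S\le4\lambda\sum_{t\in\mathcal T}\widehat w_{t-1}^*+CN^{-1/p^*}\sum_t(L_t-\lambda)_+ .
$$

The result follows from (5.5) and Lemma 5.1. ∎

*Proof of Theorem 2.1.* Let $D=\max_{s\le t}(b_s-b_t)$ and $\kappa=(N^{1/p^*}/n)^{1/2}$. Since $\mathcal E^+\le2$, we may assume $\kappa\ge1$. We have

$$
L_t=4n\,u_{t-1}R_t\,e^{\bar b_{t-1}-b_{t-1}}\le4n\,u_{t-1}R_t\,e^D .
$$

By (4.1), (I1) and Lemma 3.1,

$$
\mathbb P\big(\max_tL_t>16n\kappa\big)\le16\,\mathcal E(\mathsf A_n)+C(1+I)/\kappa .
$$

Proposition 5.2 with $\lambda=16n\kappa$ now gives (2.4), because $\lambda N^{-1/p^*}=16/\kappa$. For the last assertion, take $\lambda=32$ and apply (4.2) to $\mathsf{All}_n$. ∎

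*Proof of Corollary 2.2.* By (I1), $\mathbb E(b_T)_+\le I+1$. Thus (3.5) gives $\mathcal E(\mathsf{None}_n)\le n^{-1/2}+2(I+1)/\log n$. Apply Theorem 2.1 with $n=\lceil N^{1/4}\rceil$. ∎

### 5.3. Splitting and merging

*Proof of Theorem 2.6.* We work under the measure $\widetilde{\mathbb P}$ of $\mathsf{SM}_{N,\kappa}$ and write $\delta=\mathcal E(\mathsf A_n)$. Let $\sigma_1$ be the first time at which the marked particle is light, and put $\sigma'=\sigma\wedge\sigma_1$. Let $\Pi_t$ be the product of the numbers of copies into which the marked particle has been split up to time $t$.

For $t<\sigma'$, the marked particle has never been merged and $z_t\le4$. Therefore

$$
\frac2N\ge\widehat w_t^*=\frac{e^{\beta_t}}{N\Pi_t}\ge\frac{e^{b_t}}{4N\Pi_t}.
$$

Since $\Pi$ is non-decreasing, $\Pi_t\ge e^{\bar b_t}/8$ for $t<\sigma'$. By the sequential description of Section 3.2, Lemma 4.2 applies with $\mathcal K_t=\mathcal F_t\vee\sigma(J_t)$ and the stopping time $\sigma'$.

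For $1\le t\le\sigma'$ we have $\omega_t^*=e^{a_t}/(N\Pi_{t-1})$. Each split multiplies $\Pi$ by at least 3. Hence $S\le3\Sigma_{\sigma'}/(2N)$ on $\{\sigma\le\sigma_1\}$, and Lemma 4.2 gives

$$
\widetilde{\mathbb E}[1\wedge S]\le C(\delta+1/N)+\widetilde{\mathbb P}(\sigma_1<\sigma).
$$

Initially, and just after each split, the marked particle has normalized weight at least $2/(3N)$. For it to become light, $e^{\beta}$ must fall by a factor greater than $2\kappa/3$. Before time $\sigma$ we have $|\beta_t-b_t|\le\log4$. Thus $\sigma_1<\sigma$ implies $e^D>\kappa/24$, where $D=\max_{s\le t}(b_s-b_t)$.

By Lemma 3.1, this event has probability at most $C(1+I)/\kappa$. By the same lemma and Corollary 4.3, with $y=n^{1/3}\kappa^{2/3}$, its probability is also at most $C\delta+C(n/\kappa)^{1/3}$. Lemma 5.1 completes the proof. ∎

## 6. Optimality of the effective sample size

### 6.1. A pair of models

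Fix $\mu\in(0,1/4]$ and integers $N,\ell,K\ge1$. Put $B=2^\ell$ and $q=\mu/N^3$. Time is divided into $N^3$ rounds of $\ell+1$ steps, followed by one final step $T$. The observation alphabet has two letters at the first $\ell$ steps of a round. It has $K$ letters at the last step of a round and at time $T$. Each $\nu_t$ is the uniform probability. The kernels $M_t$ describe the following signal.

- At time 1, it draws a uniform variable $\Theta\in\{1,\dots,K\}$.
- At the first step of each round, a path that has never been active becomes *active* with probability $q$. It stays active for that round only.
- At every step, it draws a fresh uniform letter of the current alphabet.

For $t<T$, the potential of an inactive path is 1. The potential of an active path is the size of the alphabet if its letter equals $y_t$, and 0 otherwise. As long as an active particle survives, its weight thus doubles $\ell$ times and is then multiplied by $K$.

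The two models differ only in their last potential:

$$
\text{Model I: }\ G_T=1,\qquad\qquad\text{Model II: }\ G_T=K\,1_{\{\Theta=y_T\}} .
$$

In both, $Z_t=1$ for all $t$ and $I\le\log(BK^2)$. Each is easy for one of the two classical strategies:

$$
\mathcal E_{\rm I}(\mathsf{All}_n)\le\frac{\mu(K+\ell)}n\quad(n\ge K+\ell),\qquad\qquad \mathcal E_{\rm II}(\mathsf{None}_n)\le\mu+\frac Kn .\tag{6.1}
$$

To prove the first bound, note that in Model I the potential of every unmarked particle has conditional mean one. Hence

$$
\widetilde{\mathbb E}[z_T\mid X,Y]=\prod_t\Big(1+\frac{G_t(X)-1}n\Big).
$$

This product equals 1 if the signal is never active, and is at most $e^{(K+\ell)/n}\le1+2(K+\ell)/n$ otherwise. The signal becomes active with probability at most $\mu$, and $\mathcal E\le(\widetilde{\mathbb E}z_T-1)/2$. The second bound follows from (3.5), since $e^{b_T}=K$ in Model II when the signal is never active.

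### 6.2. Arbitrary rules

Fix a rule $\mathsf R_N$. Its marked system has the same law in the two models up to time $T-1$.

Call a round *quiet* if, before it starts, there have been at most $2N/K$ resamplings and $z_t$ has remained in $[1/4,4]$. Call it *regular* if it is quiet and exactly one particle is activated at its first step. Let $\mathcal L$ be the event that the marked particle is active in a regular round, and that the rule does not resample at any of the first $\ell$ steps of that round.

**Lemma 6.1.** *There is a universal $c_0>0$ such that the following hold whenever $384B/\mu\le K\le N$.*

1. *If $\mathcal E_{\rm II}(\mathsf R_N)\le c_0$, then $\widetilde{\mathbb P}(\mathcal L)\ge\mu/8$.*
2. *On $\mathcal L$, we have $Nw_t^*\ge B/32$ at step $\ell$ of the active round, and $z_t\ge BK/(4N)$ at step $\ell+1$.*

*Proof.* Consider a regular round, up to its first resampling. Before activation, the active particle has had potential 1. Its weight was therefore $z_s/N$, where $s$ is the last resampling time, or 0. If it is alive at step $j\le\ell$, its weight lies between $2^j/(4N)$ and $4\cdot2^j/N$. No other weight has changed, so $1/4\le z_t\le8$, and its normalized weight $w$ satisfies

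$$
2^j/(32N)\le w\le16B/N .\tag{6.2}
$$

The marked particle never dies. This proves the second assertion.

In Model II we have $L_t\ge K\ge64$ for all $t$. By (4.2), applied to $\mathsf R_N$, the $\widetilde{\mathbb P}$-probability of more than $2N/K$ resamplings is at most $C\mathcal E_{\rm II}(\mathsf R_N)$. Together with (3.4), this shows that all rounds are quiet with $\widetilde{\mathbb P}$-probability at least $3/4$, provided $c_0$ is small enough.

Given the past, a marked particle that has never been active is activated with probability $q$. With conditional probability at least $1-Nq\ge1/2$, no other particle is activated in that round. Summing over the rounds,

$$
\widetilde{\mathbb P}(\text{the marked particle is active in a regular round})\ge N^3q\cdot\tfrac12\cdot\big(\tfrac34-\mu\big)\ge\frac\mu4 .
$$

Let $E_t\in\mathcal G_t$ be the event that $t$ is one of the first $\ell$ steps of a regular round and is the first resampling time of that round. By the definition of a quiet round, $\sum_t1_{E_t}\le2N/K+1\le3N/K$. By (3.2) and (6.2),

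$$
\sum_t\widetilde{\mathbb P}(E_t,\ \text{the marked particle is active at time }t)\le\frac{16B}N\cdot\frac{3N}K\le\frac\mu8 .
$$

Subtracting the last two displays proves the first assertion. ∎

*Proof of Theorem 2.3.* Choose $B\in[\sqrt N,2\sqrt N)$, $K=\lceil384B/\mu\rceil$ and $n=\lceil(K+\ell)/\mu\rceil$. For $N\ge C\mu^{-2}$ we have $K\le N$, so $I\le3\log N$. Also $n\le C\mu^{-2}\sqrt N$.

If $\mathcal E_{\rm II}(\mathsf R_N)>c_0$, take Model II, in which $\mathcal E(\mathsf{None}_n)\le2\mu$ by (6.1).

Otherwise $\widetilde{\mathbb P}(\mathcal L)\ge\mu/8$. Since $BK>16N$, the process $z_t$ exceeds 4 on $\mathcal L$. By (3.4), $\mathcal E_{\rm I}(\mathsf R_N)\ge\mu/64$. Take Model I, in which $\mathcal E(\mathsf{All}_n)\le\mu^2$. ∎

### 6.3. The other criteria

*Proof of Theorem 2.5.* Suppose that a rule has the property of Definition 2.4 with $\alpha<2$ and a constant $C'$. In Theorem 2.3, fix $\mu$ so that $CC'\mu\le1/2$, and take $\epsilon=\mu/(4C)$. For large $N$, the condition $N\ge k(1+I)^kn^\alpha$ holds. It follows that $\mathcal E(\mathsf R_N)\le2\epsilon<\mu/C$, a contradiction. This proves the first assertion.

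Theorem 2.1 shows that $\mathsf P_p$ has exponent at most $p^*$. It remains to establish two further lower bounds.

*Rules that resample too early.* Suppose that a rule resamples whenever $\max_iNw_t^i\ge\Lambda_N$, where $1\le\Lambda_N=o(N)$. Choose $B\in[32\Lambda_N,64\Lambda_N)$ and $K=\lceil384B/\mu\rceil$. For large $N$, the second assertion of Lemma 6.1 shows that $\mathcal L$ is impossible. By the first assertion, $\mathcal E_{\rm II}(\mathsf R_N)>c_0$.

On the other hand, $\mathcal E_{\rm II}(\mathsf{None}_n)\le2\mu$ for some $n\le C\Lambda_N/\mu^2$, and $\mu$ can be fixed as small as we wish. For $\mathsf P_p$ we can take $\Lambda_N=(cN)^{1/p}$, so its exponent is at least $p$. For $\mathsf P_\infty$ and $\mathsf{All}$ we can take $\Lambda_N$ constant, so their exponent is infinite.

*Rules that resample too late.* We use Model I and work under $\mathbb P$. Fix small constants $\varepsilon,\mu>0$, depending only on $p$ and $c$. For $\mathsf P_p$, let $B$ be the largest power of two not exceeding $\varepsilon N^{1/p}$. For the entropy criteria and $\mathsf{None}$, use $\varepsilon N/\log N$ instead. Put $K=\lceil16N/B\rceil$.

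Say that an *exception* occurs if two particles are activated in one round, if the total number of activations exceeds $2\mu N$, or if an active particle survives its whole round. Before the first exception, the rules behave as follows.

- The rule $\mathsf P_p$, the first entropy rule and $\mathsf{None}$ never resample. Indeed, by induction, all weights are $0$ or $1/N$, except possibly one that is at most $B/N$, and $z_t\ge1-2\mu$. The two criteria are then at most $(1+\varepsilon^p)(1-2\mu)^{-p}$ and $2\varepsilon-\log(1-2\mu)$, respectively. Both are below the threshold if $\varepsilon$ and $\mu$ are small.
- The second entropy rule resamples exactly when an active particle dies. Each round then starts with equal weights and with particles that have never been active. While an active particle is alive, the criterion is at most $\log(1+B/N)\le\varepsilon<c$.

In all cases an active particle is never copied, and it survives its round with probability $1/(BK)\le1/(16N)$. At least $N/2$ particles can be activated in each round.

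The first kind of exception has probability at most $N^3(Nq)^2=o(1)$. The second has probability $o(1)$, by comparison with a binomial variable of mean $\mu N$. The probability that the first exception is of the third kind is at most $2\mu N/(16N)\le1/32$. Comparison with a binomial variable of mean at least $\mu N/2$ now shows that, for large $N$, with probability at least $1/2$ there is no exception and there are at least $\mu N/4$ activations.

On this event, each round containing an activation multiplies $z_t$ by at most $1-1/N$, and the other rounds leave it unchanged. Thus $z_T\le e^{-\mu/4}$, and

$$
\mathcal E_{\rm I}(\mathsf R_N)\ge\tfrac14\big(1-e^{-\mu/8}\big)^2 .
$$

This bound does not depend on $N$. By (6.1), a fixed multiple $n$ of $K+\ell$ makes $\mathcal E_{\rm I}(\mathsf{All}_n)$ as small as we wish, while $I=O(\log N)$. For $\mathsf P_p$ we have $K+\ell=O(N^{1-1/p})$, so its exponent is at least $p/(p-1)$. For the entropy criteria and $\mathsf{None}$ we have $K+\ell=O(\log N)$, so their exponent is infinite. ∎

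### 6.4. Related work

The closest earlier results are the limit theorems of [3, 7, 8], the time-uniform estimates of [19] and the bounds of [11] for the maximal weight criterion. They analyze a given rule, and do not compare it with the best strategy for the model. Resampling schedules for annealed samplers are studied in [18], finite-sample complexity bounds for SMC samplers are given in [13], and resampling schemes for weakly informative observations are compared in [5]. We are not aware of an earlier oracle inequality for resampling times, or of a lower bound valid for all rules.

Several ingredients are borrowed. The change of measure comes from [1, 15], and bounding the mean weight of the unmarked particles is a standard step in the analysis of conditional SMC [2]. Chatterjee and Diaconis [4] showed that the sample size required by importance sampling is governed by the density ratio at a point drawn from the target. The quantities $L_t$ are sequential versions of that ratio. The process $\mathcal N_t$ plays the role of a Hellinger process [12]. Comparison with an oracle that has fewer resources goes back to Sleator and Tarjan [17]. Selection steps that only keep the weights within a window are used in [9, 10], so the contribution of Theorem 2.6 is the guarantee rather than the algorithm.

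The results have some limitations. The data are assumed to come from the model. Accuracy refers to the whole horizon, so the bounds are not time-uniform estimates for filtering marginals. The exponents are worst-case values, and the powers of $I$ are not claimed to be optimal. Finally, Theorem 2.1 covers residual and stratified resampling, but the lower bounds of this section are proved for multinomial resampling only.

## Appendix

*Proof of Lemma 3.1.* Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time $t>\tau_j$ with $|\beta_t-\beta_{\tau_j}|\ge d/2$. Let $k$ be the number of indices $j\ge1$ with $\tau_j\le T$. An interval $(s,t]$ containing no $\tau_j$ satisfies $|\beta_t-\beta_s|<d$. Hence $U_d\le k$.

Put $\Delta_j=\beta_{\tau_j\wedge T}-\beta_{\tau_{j-1}\wedge T}$. By optional stopping, each $e^{-\Delta_j}$ has conditional mean at most one. Therefore

$$
1\ge\mathbb E\prod_{j=1}^T\frac{1+e^{-\Delta_j}}2=\mathbb E\Big[e^{-\beta_T/2}\prod_{j=1}^T\cosh(\Delta_j/2)\Big]\ge\mathbb E\big[e^{-\beta_T/2}\cosh(d/4)^{k}\big].
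$$

Jensen's inequality gives the bound on $\mathbb EU_d$.

Next, let $\varrho_0=0$, and let $\varrho_{j+1}$ be the first time $t>\varrho_j$ with $\beta_t\ge\beta_{\varrho_j}+1$. If $\varrho_j\le s<\varrho_{j+1}$, then $\beta_s<\beta_{\varrho_j}+1$. So $e^D>\kappa$ implies that

$$
\max_{t\ge\varrho_j}e^{-(\beta_t-\beta_{\varrho_j})}>\kappa/e
$$

for some $j$ with $\varrho_j\le T$. By the maximal inequality for non-negative supermartingales, this has probability at most $(e/\kappa)\,\mathbb P(\varrho_j\le T)$ for each $j$.

There are at most $1+U_1$ indices with $\varrho_j\le T$, which gives the first bound. On $\{\max_t\beta_t\le y\}$, only indices $j\le y$ occur, which gives the second. ∎
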